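\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sG}{\mathscr{G}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{coroll}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}

\title{A classification of diffusions without time regularity,\\ with applications to rough PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rough Kolmogorov equations generate positive evolutions which are regular in space but, in general, not differentiable in time. We determine all evolutions of this kind on a closed manifold. The positive evolutions that act continuously on smooth functions and have continuous sample paths are in bijection with triples consisting of a continuous path of positive weights, a continuous path of diffeomorphisms and a continuous nondecreasing path of symmetric tensors. The bijection preserves convergence in both directions, and it identifies the closure of the classical Kolmogorov evolutions. As an application, we show that the evolutions which are H\"older continuous in time are exactly the solution operators of rough Kolmogorov equations, provided that the second order term is allowed to be a Young differential. An example shows that this enlargement of the class of equations is necessary.
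\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Consider the rough Kolmogorov backward equation
\begin{equation}\label{eq:intro}
-du_t=L_tu_t\,dt+\Gamma_tu_t\,d\mathbf W_t,\qquad u_T=g,
\end{equation}
in which $L_t$ is a degenerate elliptic operator, $\Gamma_t$ is a tuple of first order operators and $\mathbf W$ is a deterministic rough path. Bugini, Friz and Stannat \cite{BFS24}, improving on \cite{DFS17}, construct its unique regular solution by a Feynman--Kac formula over the rough SDEs of \cite{FHL21}. The solution operators $P_{s,t}:u_t\mapsto u_s$ have features that can be stated without mentioning the equation. They are positive, they satisfy $P_{s,u}P_{u,t}=P_{s,t}$, they propagate spatial regularity, and they describe a motion without jumps. They usually have no time derivative, and hence no generator in the classical sense.

The first goal of this paper is to find \emph{all} families with these features. We work with smooth functions on a closed manifold $M$ and call such families \emph{diffusion evolutions}. Only continuity in time is assumed.

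\begin{thm*}[see Theorem \ref{thm:main}]
Diffusion evolutions are in bijection with triples $(h,\phi,A)$ of continuous paths, where $h_t$ is a positive smooth function with $h_T=1$, $\phi_t$ is a diffeomorphism with $\phi_0=\mathrm{id}$, and $A_t$ is a smooth symmetric tensor field, nondecreasing in $t$, with $A_0=0$. The bijection is
\[
P_{s,t}=U_s\,Q^A_{s,t}\,U_t^{-1},\qquad U_tf=h_t\cdot f\circ\phi_t^{-1},
\]
where $Q^A$ solves $-du_t=\operatorname{div}(dA_t\,Du_t)$. A sequence of diffusion evolutions converges if and only if its triples converge uniformly in time.
\end{thm*}

For a process with independent increments on a flat torus, $\phi_t$ is the translation by the mean and $2A_t$ is the covariance. The theorem thus extends L\'evy's description of continuous additive processes to state dependent dynamics.

The second goal is to decide how much of this class is reached by rough analysis. Theorem \ref{thm:rough} shows that, for $\alpha\in(0,1)$ with $1/\alpha\notin\mathbb N$, the $\alpha$-H\"older diffusion evolutions are exactly the solution operators of
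\begin{equation}\label{eq:intro2}
-du_t=dL_t\,u_t+d\mathbf\Gamma_t\,u_t
\end{equation}
with $\alpha$-H\"older data. Here $\mathbf\Gamma$ is a geometric rough driver of first order operators, and $L$ is a path of second order operators with nondecreasing symbol which, after a time change, is H\"older of every order below one. This last exponent cannot be raised to one (Proposition \ref{prop:example}). In particular, equations with a term $L_t\,dt$ and bounded coefficients do not exhaust the class.\\

\textbf{Why a classification? }
In filtering, in mean-field dynamics with common noise and in volatility modelling, one conditions on a part of the noise and is left with a Markovian motion that is irregular in time; see the introduction of \cite{BFS24}. Rough SDEs were designed to describe such motions. Theorem \ref{thm:rough} says that, once the motion is smooth in its initial state and H\"older in time, it obeys an equation of the form \eqref{eq:intro2}, whatever mechanism produced it. Theorem \ref{thm:main} also covers motions too irregular for any rough path theory. Moreover, it gives a necessary and sufficient criterion for the convergence of diffusions, with no bound on their drifts.\\

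\textbf{Previously on Kolmogorov's equations. }
Kolmogorov \cite{Kol31} derived his equations by assuming that infinitesimal moments exist. For semigroups, the form of the generator on smooth functions is given by Courr\`ege's theorem \cite{BCP68}. Its time-inhomogeneous versions assume time derivatives \cite{Bot14}. The closest results without this assumption are those of Feinsilver \cite{Fei78} and Liao \cite{Lia14}, who classify processes invariant under a transitive Lie group, and that of Goodman \cite{Goo70}, who shows that a continuous evolution on a finite set satisfies Kolmogorov's equations after a time change. Representations of homogeneous Markov processes by means of random clocks are found in \cite{Sko66,CJPS80}. On the rough side, \cite{DFS17,BG17,BR19,BFS24} and the recent papers \cite{NV26,BCLL26} start from an equation and construct its solutions. In these works the irregular time dependence affects only terms of order at most one. To our knowledge, the following are new:
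\begin{itemize}
\item a classification, with existence, uniqueness and convergence of the characteristics, that assumes neither invariance nor time regularity;
\item well-posedness in $C^\infty$ for degenerate parabolic equations whose diffusion matrix is merely continuous and monotone in time, with possibly mutually singular clocks at different points;
\item a converse to the theory of rough Kolmogorov equations, at every level of roughness.
\end{itemize}
Several ideas are borrowed. Harmonic coordinates for Markov processes go back at least to \cite{Sko66}, and removing first order noise by a flow is classical \cite{Kun90}. The flow $\phi$ is that of Nelson's current velocity \cite{Nel67}. Our energy estimate combines the integrations by parts behind Oleinik's theory \cite{OR73} with the a priori method for unbounded rough drivers \cite{BG17,DGHT19}. The construction of drivers adapts \cite{LV07,BZ22}.

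We do not treat jumps, finite spatial regularity or non-compact state spaces. In particular, our results do not contain the finite regularity theorem of \cite{BFS24} on $\R^d$.\\

\textbf{Content of the paper. }
Section \ref{sec:compendium} collects definitions and standard tools. Section \ref{sec:parabolic} solves parabolic equations with a monotone Young coefficient. Section \ref{sec:class} proves the classification. Section \ref{sec:rough} contains the application to rough PDEs and the example.\\

\textbf{Frequently used notation. }
We fix $T>0$ and a closed connected Riemannian manifold $M$, with volume $m$ and Laplacian $\Delta$. It is smoothly embedded in some $\R^d$, with inclusion $\iota$ and nearest point projection $\Pi$. Every $f\in C^\infty:=C^\infty(M;\R)$ is extended to $\R^d$ as $\chi\cdot f\circ\Pi$, for a fixed cutoff $\chi$ equal to one near $M$. We write $Df$ for the differential and $|f|_k=\max_{j\le k}\sup|\nabla^jf|$. The product $\langle\cdot,\cdot\rangle$ and adjoints are those of $L^2(m)$.

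The space of differential operators of order at most $j$ with smooth real coefficients is $\sD^j$, and $|\cdot|_n$ also denotes the $C^n$ norm of the coefficients. Tensors are symmetric, contravariant and of rank two. For a tensor field $A$ we define $\cL_A=\operatorname{div}(AD\,\cdot)$ by $\langle\cL_Af,g\rangle=-\int A(Df,Dg)\,dm$. The principal symbol $\sigma(L)$ of $L\in\sD^2$ is normalized by $\sigma(\cL_A)=A$.

For a path $X$ with values in a vector space we put $X_{s,t}=X_t-X_s$. For a two-parameter family $\Xi$ we put $\delta\Xi_{s,u,t}=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$. Times are always ordered as $s\le u\le t$.

\section{A compendium on evolutions and sewing}\label{sec:compendium}

Operators are continuous linear maps on $C^\infty$, with the topology of pointwise convergence. For a family of operators we write $S_\lambda=O(w_\lambda)$ if for every $k$ there are $K,C$ such that
\[
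|S_\lambda f|_k\le Cw_\lambda|f|_K\qquad\text{for all $\lambda$ and $f$}.
\]
For functions and tensors, $f_\lambda=O(w_\lambda)$ means $|f_\lambda|_k\le C_kw_\lambda$ for all $k$. Clearly $O(v)O(w)=O(vw)$. By the Banach--Steinhaus theorem, a continuous family indexed by a compact set is $O(1)$, and so is a uniformly convergent sequence of such families. Products therefore respect continuity and uniform convergence. The space $\sD^j$ is closed, and on it these notions agree with those defined by the coefficients.

A \emph{clock} is a continuous function $\tau$ on $[0,T]$ with $\tau_{s,t}\ge t-s$. We abbreviate $O(\tau_{s,t}^\gamma)$ to $O(\tau^\gamma)$, and $O(\tau^{\gamma-})$ means $O(\tau^{\gamma-\varepsilon})$ for every small $\varepsilon>0$.

We denote by $\sG$ the group of operators $Uf=h\cdot f\circ\psi$, with $h>0$ smooth and $\psi$ a diffeomorphism. Convergence in $\sG$ is smooth convergence of $h$ and $\psi$, so inversion is continuous. Conjugation by $\sG$ preserves $\sD^j$ and the condition $\sigma(L)\ge0$. Since diffeomorphisms form a $C^1$-open set, a limit of elements of $\sG$ which is sufficiently close to $\Id$ belongs to $\sG$.

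\begin{defn}\label{def:evolution}
A \emph{regular evolution} is a family of positivity preserving operators $(P_{s,t})_{0\le s\le t\le T}$ such that
\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}
\item $P_{t,t}=\Id$ and $P_{s,u}P_{u,t}=P_{s,t}$;
\item $(s,t)\mapsto P_{s,t}f$ is continuous in $C^\infty$ for every $f\in C^\infty$.
\end{enumerate}
It is \emph{Markov} if $P_{s,t}1=1$, and \emph{$\alpha$-H\"older} if $P_{s,t}-\Id=O(|t-s|^\alpha)$. We write $P^n\to P$ if $P^n_{s,t}f\to P_{s,t}f$ in $C^\infty$, uniformly in $(s,t)$, for every $f$.
\end{defn}

Each $P_{s,t}$ is given by a kernel of finite measures. Since $P_{s,t}1\ge\frac12$ for small $t-s$, positivity and a) show that $P_{s,t}1>0$ for all $s\le t$. We can thus form the Markov evolution
\begin{equation}\label{eq:doob}
\bar P_{s,t}f=h_s^{-1}P_{s,t}(h_tf),\qquad h_t:=P_{t,T}1 .
\end{equation}

\begin{defn}
A regular evolution $P$ is a \emph{diffusion evolution} if, for every starting time and point, the Markov process with transition operators $\bar P$ has a continuous modification. It is \emph{classical} if it solves $-\partial_tu=\mathcal A_tu$ for a smooth path $\mathcal A_t\in\sD^2$ with $\sigma(\mathcal A_t)>0$.
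\end{defn}

\begin{lemma}[Interpolation]\label{lem:interp}
\begin{enumerate}
\item For every $k$ and $\theta\in(0,1)$ there are $K,C$ with $|f|_k\le C\|f\|_{L^1}^\theta|f|_K^{1-\theta}$. Consequently, if $S_{s,t}=O(1)$ and $\|S_{s,t}f\|_{L^1}\le C\tau_{s,t}|f|_2$, then $S_{s,t}=O(\tau^{1-})$.
\item $|f|_{k+2}\le C(|f|_k|f|_{k+4})^{1/2}$.
\item If a linear functional satisfies $|\Phi(f)|\le a|f|_0$ and $|\Phi(f)|\le b|f|_{2\ell}$, then $|\Phi(f)|\le C\sqrt{ab}\,|f|_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are Gagliardo--Nirenberg inequalities. The third is trivial unless $0<b\le a$. In that case, mollification gives $f'$ with $|f-f'|_0\le C\eta|f|_\ell$ and $|f'|_{2\ell}\le C\eta^{-1}|f|_\ell$, where $\eta=\sqrt{b/a}$.
\end{proof}

\begin{lemma}[Sewing]\label{lem:sew}
Let $\Xi_{s,t}$ be a continuous family of operators.
\begin{enumerate}
\item If $\delta\Xi_{s,u,t}=O(\tau_{s,t}^\gamma)$ with $\gamma>1$, then the Riemann sums of $\Xi$ converge to the increments of a path $\cI\Xi$, and $(\cI\Xi)_{s,t}-\Xi_{s,t}=O(\tau^\gamma)$. The constants are proportional to those in the assumption.
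\item If $\Xi^n\to\Xi$ and $\tau^n\to\tau$ uniformly, and the assumption in 1.\ holds with constants independent of $n$, then $\cI\Xi^n\to\cI\Xi$ uniformly.
\item If $\Xi$ is $\sD^1$-valued and $\delta\Xi_{s,u,t}=O(|t-s|^\gamma)$ with $0<\gamma<1$, then there is a $\sD^1$-valued path $X$ with $X_{s,t}-\Xi_{s,t}=O(|t-s|^\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., apply \cite[Lemma 4.2]{FH20} to $\Xi f$ in each $C^k$. For 2., compare with the Riemann sums along a fixed fine partition. Statement 3.\ is \cite[Theorem 2.2]{BZ22}. At dyadic times, the path constructed there is a fixed finite linear combination of values of $\Xi$, so the estimate holds in all the norms $|\cdot|_n$ at once.
\end{proof}

\section{Parabolic equations with a monotone Young coefficient}\label{sec:parabolic}

\begin{defn}
A \emph{parabolic path} with clock $\tau$ is a path $L:[0,T]\to\sD^2$ with $L_0=0$, $L_{s,t}=O(\tau^{1-})$ and $\sigma(L_{s,t})\ge0$. It \emph{generates} a regular evolution $Q$ if
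\begin{equation}\label{eq:gen}
Q_{s,t}=\Id+L_{s,t}+O(\tau^{2-}).
\end{equation}
\end{defn}

\begin{thm}\label{thm:young}
Let $L$ be a parabolic path with clock $\tau$.
\begin{enumerate}
\item $L$ generates exactly one regular evolution $Q$, which does not depend on the choice of clock. The constants in $Q_{s,t}=O(1)$ and in \eqref{eq:gen} depend only on those in $L_{s,t}=O(\tau^{1-})$ and on a bound for $\tau_{0,T}$.
\item If parabolic paths $L^n$ and their clocks $\tau^n$ converge uniformly to $L$ and $\tau$, with constants independent of $n$, then $Q^n\to Q$.
\item $Q^*_{T-t,T-s}$ is the regular evolution generated by the parabolic path with increments $L^*_{T-t,T-s}$.
\item If $L_t1=0$ for all $t$, then $Q$ is Markov. If every $L_t$ is a vector field, then $Q_{s,t}f=f\circ\vartheta_{s,t}$ for diffeomorphisms $\vartheta_{s,t}$.
\item For every continuous path $U$ in $\sG$, the family $U_sQ_{s,t}U_t^{-1}$ is a diffusion evolution.
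\end{enumerate}
\end{thm}

The usual estimates for degenerate equations involve integrals such as $\int|\dot L_t|_n\,dt$, which may be infinite here. We first prove an estimate that avoids them.

\subsection{The energy estimate}

\begin{prop}\label{prop:energy}
Let $L$ be a piecewise linear path in $\sD^2$ with $\sigma(\dot L_t)\ge0$ and $|L_{s,t}|_n\le K_n|t-s|^{3/4}$ for all $n$. Let $u:[0,T]\to C^\infty$ be a continuous, piecewise $C^1$ solution of $\dot u=\dot Lu$. Then $\|u_t\|_{H^k}\le C\|u_0\|_{H^k}$, where $C$ depends only on $M,T,k$ and finitely many $K_n$.
\end{prop}

\begin{proof}
Fix finitely many vector fields $Z_i$ spanning every tangent space. Below, $\mu,\nu$ run over the words of length at most $k$, including the empty one, and $Z_\mu$ is the corresponding product. For a smooth field $r=(r^{\mu\nu})$ of symmetric matrices, set
\[
e(r;u)=\sum_{\mu,\nu}\int r^{\mu\nu}Z_\mu u\,Z_\nu u\,dm,\qquad
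q(r,A;u)=\sum_{\mu,\nu}\int r^{\mu\nu}A(DZ_\mu u,DZ_\nu u)\,dm .
\]
Let $\mathbf 1$ be the identity matrix, and let $|r|_0$ be the supremum of the operator norm. Then $e(\mathbf1;u)$ is equivalent to $\|u\|_{H^k}^2$. Since Gram matrices are nonnegative,
\begin{equation}\label{eq:gram}
|e(r;u)|\le|r|_0\,e(\mathbf1;u),\qquad |q(r,A;u)|\le|r|_0\,q(\mathbf1,A;u)\quad\text{if }A\ge0 .
\end{equation}

\emph{Step 1: an algebraic identity.} We claim that there are $\ell\ge1$ and a bilinear map $B$, with values in fields of symmetric matrices and with $|B(\mathcal A,r)|_n\le C_n|\mathcal A|_{n+\ell}|r|_{n+\ell}$, such that for $\mathcal A\in\sD^2$
\begin{equation}\label{eq:alg}
2\sum_{\mu,\nu}\int r^{\mu\nu}Z_\mu\mathcal Au\,Z_\nu u\,dm+2q(r,\sigma(\mathcal A);u)=e(B(\mathcal A,r);u).
\end{equation}
The left-hand side equals $\langle(S+S^*)u,u\rangle$, where
\[
S=\sum_{\mu,\nu}Z_\nu^*\big(r^{\mu\nu}Z_\mu\mathcal A-\cL_{r^{\mu\nu}\sigma(\mathcal A)}Z_\mu\big).
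\]
The top order terms in each bracket cancel, so $S\in\sD^{2k+1}$. The principal symbol of a real operator of odd order changes sign under the adjoint, so $S+S^*\in\sD^{2k}$.

Every $R\in\sD^{2k}$ can be written as $\sum Z_\nu^*b^{\mu\nu}Z_\mu$, with $b$ depending linearly on $R$ and losing finitely many derivatives. Indeed, a principal symbol of order $j\le2k$ can be expressed, by a fixed smooth linear rule, as a combination of symmetric products of $j$ of the $Z_i$. Split each product into two words of length at most $k$, subtract the resulting operator from $R$, and continue with order $j-1$. Symmetrizing $b$ proves \eqref{eq:alg}.

\emph{Step 2: Young integration against the energy.} Put $e_t(r)=e(r;u_t)$ and
\[
F_{s,t}(r)=2\int_s^tq(r,\sigma(\dot L_v);u_v)\,dv,\qquad
\Phi_{s,t}(r)=\int_s^te_v(B(\dot L_v,r))\,dv .
\]
By \eqref{eq:alg},
\begin{equation}\label{eq:balance}
e_t(r)-e_s(r)+F_{s,t}(r)=\Phi_{s,t}(r).
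\end{equation}
Fix an interval $[a,b]$ of length at most one, and let $E=\sup_{[a,b]}e_t(\mathbf1)+F_{a,b}(\mathbf1)$. Let $\kappa$ be the best constant in
\[
|\Phi_{s,t}(r)|\le\kappa|t-s|^{3/4}|r|_{2\ell},\qquad[s,t]\subseteq[a,b].
\]
It is finite because $\dot L$ is bounded. By \eqref{eq:gram} and \eqref{eq:balance} we also have $|\Phi_{s,t}(r)|\le2E|r|_0$. Lemma \ref{lem:interp}.3 and \eqref{eq:balance} then give
\begin{equation}\label{eq:einc}
|e_t(r)-e_s(r)|\le F_{s,t}(\mathbf1)|r|_0+C\sqrt{E\kappa}\,|t-s|^{3/8}|r|_\ell .
\end{equation}
Now $\Phi_{s,t}(r)$ is the limit of the sums $\Sigma_j=\sum_{[v,w]}e_v(B(L_{v,w},r))$ over the partition of $[s,t]$ into $2^j$ intervals of length $\eta_j=2^{-j}(t-s)$. We have $|\Sigma_0|\le CE\eta_0^{3/4}|r|_{2\ell}$. If $z$ denotes the midpoint of $[v,w]$, then \eqref{eq:einc} and the additivity of $F(\mathbf1)$ yield
\[
|\Sigma_{j+1}-\Sigma_j|=\Big|\sum_{[v,w]}(e_z-e_v)(B(L_{z,w},r))\Big|
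\le C\big(E\eta_j^{3/4}+2^j\sqrt{E\kappa}\,\eta_j^{9/8}\big)|r|_{2\ell}.
\]
Summing over $j$ gives $\kappa\le C(E+\sqrt{E\kappa})$, and therefore $\kappa\le CE$.

Taking $r=\mathbf1$ and $s=a$ in \eqref{eq:balance}, we obtain $E\le2e_a(\mathbf1)+CE(b-a)^{3/4}$. Hence $E\le4e_a(\mathbf1)$ whenever $b-a$ is smaller than a constant with the stated dependence. Iteration completes the proof.
\end{proof}

\subsection{Construction of the evolution}

\begin{proof}[Proof of Theorem \ref{thm:young}]
\textit{1.\ and 2.} For the construction we change time so that $\tau_t=t$. Let $L^n$ be the piecewise linear interpolation of $L$ at the points $jT/n$, plus $t\Delta/n$. Then $L^n\to L$ uniformly, and $L^n_{s,t}=O(|t-s|^{1-})$ uniformly in $n$. Since $\dot L^n$ is piecewise constant and elliptic, the equation $-\dot u=\dot L^nu$ defines a regular evolution $Q^n$. By Proposition \ref{prop:energy}, applied in reversed time, and by Sobolev embedding, $Q^n_{s,t}=O(1)$ uniformly in $n$.

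Fix $k$ and $\theta\in(\frac23,1)$, and let $u_s=Q^n_{s,t}f$. Put $E=\sup_s|u_s|_{k+4}$, so that $E\le C|f|_K$ for some $K$. Let $\kappa<\infty$ be the $\theta$-H\"older seminorm of $u$ in $C^k$. By Lemma \ref{lem:interp}.2, $|u_{v,w}|_{k+2}\le C\sqrt{E\kappa}\,|w-v|^{\theta/2}$. Since $u_v-u_w=\int_v^w\dot L^n_zu_z\,dz$, the sewing lemma gives
\[
|u_v-u_w-L^n_{v,w}u_w|_k\le C\sqrt{E\kappa}\,|w-v|^{3\theta/2}.
\]
Thus $\kappa\le C(E+\sqrt{E\kappa})$ and $\kappa\le CE$. This holds for every $k$, so a second application of the sewing lemma shows that $Q^n_{s,t}=\Id+L^n_{s,t}+O(|t-s|^{2-})$, uniformly in $n$.

Any two evolutions satisfy, for every partition $\pi$ of $[s,t]$,
\begin{equation}\label{eq:tele}
Q_{s,t}-Q'_{s,t}=\sum_{[v,w]\in\pi}Q_{s,v}(Q_{v,w}-Q'_{v,w})Q'_{w,t}.
\end{equation}
Suppose that they are generated by $L,L'$, with clocks $\tau,\tau'$. Then the right-hand side equals
\[
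\sum_{[v,w]\in\pi}Q_{s,v}(L_{v,w}-L'_{v,w})Q'_{w,t}+O\Big(\max_{[v,w]\in\pi}(\tau_{v,w}+\tau'_{v,w})^{1/2}\Big).
\]
We first choose $\pi$ fine and then let $L-L'$ become small. This shows that $(Q^n)$ is uniformly Cauchy. Its limit is a regular evolution satisfying \eqref{eq:gen}. The same formula proves uniqueness and statement 2.

\textit{3.} The operators $(Q^n_{T-t,T-s})^*$ are exactly the approximations associated with the reversed adjoint path.

\textit{4.} If $L1=0$, then every $Q^n$ is Markov. If $L$ consists of vector fields, omit the term $t\Delta/n$, which served only to define $Q^n$. The $Q^n$ are now given by flows of vector fields, and the estimates are unchanged. Their limit belongs to $\sG$ for small $t-s$, and then for all $s\le t$ by composition.

\textit{5.} Write $U_tf=k_t\cdot f\circ\psi_t$ and $P_{s,t}=U_sQ_{s,t}U_t^{-1}$. Let $X$ be a Markov process associated with $\bar P$. Then $Y_t=\psi_t(X_t)$ has transition operators $f\mapsto H_s^{-1}Q_{s,t}(H_tf)$, where $H_t=Q_{t,T}U_T^{-1}1>0$. For $f_y=|\iota-\iota(y)|^4$, both $H_tf_y$ and $L_{s,t}(H_tf_y)$ vanish at $y$. Hence \eqref{eq:gen} gives $\E|Y_t-Y_s|^4\le C\tau_{s,t}^{3/2}$. By Kolmogorov's criterion in the clock $\tau$, the process $Y$ has a continuous modification, and so does $X$.
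\end{proof}

In the next statement the time regularity required by Theorem \ref{thm:young} is a consequence of monotonicity.

\begin{coroll}\label{cor:QA}
Let $A$ be a path of tensor fields, continuous in $C^\infty$, with $A_0=0$ and $A_{s,t}\ge0$. Then $t\mapsto\cL_{A_t}$ is a parabolic path with clock $\tau^A_t=t+\int\operatorname{tr}A_t\,dm$. The evolution $Q^A$ which it generates is Markov and preserves $m$. For $f\in C^\infty$, the function $u_s=Q^A_{s,t}f$ is the only element of $C([0,t];C^1)$ with $u_t=f$ and
\begin{equation}\label{eq:weak}
\langle u_s-u_{s'},g\rangle=-\int_s^{s'}\!\!\int_MdA_v(Du_v,Dg)\,dm\qquad(s\le s'\le t,\ g\in C^1).
\end{equation}
\end{coroll}

\begin{proof}
Since $A_{s,t}\ge0$, we have $\|A_{s,t}\|_{L^1}\le C\tau^A_{s,t}$. Therefore $A_{s,t}=O((\tau^A)^{1-})$ by Lemma \ref{lem:interp}.1. As $\cL_A1=\cL_A^*1=0$, Theorem \ref{thm:young} gives $Q^A1=(Q^A)^*1=1$.

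The integral in \eqref{eq:weak} is a Riemann--Stieltjes integral, because $A$ has bounded variation in $L^1$. Summing \eqref{eq:gen} over fine partitions proves \eqref{eq:weak}. Conversely, let $u$ satisfy \eqref{eq:weak}. Test on each interval $[v,w]$ of a fine partition with $g=u_v+u_w$, and sum. In the limit, $\|u_s\|_{L^2}^2-\|u_t\|_{L^2}^2=-2\int_s^t\int_MdA_v(Du_v,Du_v)\,dm\le0$, which gives uniqueness.
\end{proof}

\section{Classification of diffusion evolutions}\label{sec:class}

\begin{defn}
A \emph{characteristic triple} $(h,\phi,A)$ consists of three paths on $[0,T]$, each continuous in the $C^\infty$ topology:
\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}
\item positive functions $h_t$, with $h_T=1$;
\item diffeomorphisms $\phi_t$ of $M$, with $\phi_0=\mathrm{id}$;
\item tensor fields $A_t$, with $A_0=0$ and $A_{s,t}\ge0$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
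\begin{enumerate}
\item The formula
\begin{equation}\label{eq:factor}
P_{s,t}=U_sQ^A_{s,t}U_t^{-1},\qquad U_tf=h_t\cdot f\circ\phi_t^{-1},
\end{equation}
defines a bijection from characteristic triples onto diffusion evolutions. Markov evolutions correspond to $h\equiv1$.
\item For diffusion evolutions, $P^n\to P$ if and only if $(h^n,\phi^n,A^n)\to(h,\phi,A)$ in $C^\infty$, uniformly in time.
\item A regular evolution is a diffusion evolution if and only if it is the limit of a sequence of classical ones.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:QA} and Theorem \ref{thm:young}.5, formula \eqref{eq:factor} defines a diffusion evolution. Moreover $P_{t,T}1=U_t1=h_t$, which identifies the Markov case. Surjectivity is Proposition \ref{prop:onto} and injectivity is Proposition \ref{prop:inj}. Statements 2.\ and 3.\ are proved in Section \ref{sec:conv}.
\end{proof}

\begin{rmk}
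In the Markov case, \eqref{eq:factor} says that $X_t=\phi_t(Y_t)$, where $Y$ has transition operators $Q^A$. Suppose that $X$ has a smooth generator $\cL_{a_t}+b_t$, and let $\rho_t$ be the density at time $t$ of the evolution of $m$. Then $\phi$ is the flow of the current velocity $b-a\,D\log\rho$, and $A_t=\int_0^t\phi_v^*a_v\,dv$. In general neither $a$ nor $b$ exists.
\end{rmk}

\subsection{A moving frame}

\begin{prop}\label{prop:frame}
Let $P$ be a regular evolution, and let $h$ be as in \eqref{eq:doob}. There are a clock $\tau$ and a continuous path of diffeomorphisms $\psi_t$, with $\psi_0=\mathrm{id}$, such that for $U_tf=h_t\cdot f\circ\psi_t$ the Markov evolution $Q_{s,t}=U_s^{-1}P_{s,t}U_t$ satisfies
\[
Q_{s,t}-\Id=O(\tau^{1-}).
\]
If $P$ is $\alpha$-H\"older, then $\tau$ is $\alpha$-H\"older and $U_t-U_s=O(|t-s|^\alpha)$.
\end{prop}

\begin{proof}
We first work on a short interval $[a,b]$. Put
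\[
\Psi_t=\bar P_{t,b}\iota,\qquad q_t=\bar P_{t,b}|\iota|^2-|\Psi_t|^2 .
\]
As $b-a\to0$, we have $\Psi_t\to\iota$ and $q_t\to0$ in $C^\infty$, uniformly in $a$ and $t$. Thus $\psi_t=\Pi\circ\Psi_t$ is a diffeomorphism close to the identity, and $p_t=q_t\circ\psi_t^{-1}$ is small in $C^2$. Let $Q_{s,t}f=\big(\bar P_{s,t}(f\circ\psi_t)\big)\circ\psi_s^{-1}$.

Under the probability measure $\bar P_{s,t}(x,\cdot)$, the vector $\Psi_t$ has mean $\Psi_s(x)$ and variance
\[
\bar P_{s,t}|\Psi_t|^2(x)-|\Psi_s(x)|^2=q_s(x)-\bar P_{s,t}q_t(x).
\]
As a function of $\psi_s(x)$, this variance is $V_{s,t}:=p_s-Q_{s,t}p_t\ge0$. We apply Taylor's formula in $\R^d$ to the extension of $f$, around the point $\Psi_s(x)$. The linear term has mean zero, and therefore
\begin{equation}\label{eq:taylor}
|Q_{s,t}f-f|\le C_0|f|_2\,V_{s,t}\qquad\text{pointwise on }M,
\end{equation}
where $C_0$ depends only on $M$ and its embedding. Choose $b-a$ so small that $C_0|p_t|_2\le\frac12$. Taking $f=p_t$ in \eqref{eq:taylor} gives $V_{s,t}\le p_s-p_t+\frac12V_{s,t}$. Consequently $p_s\ge p_t$, and
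\[
|Q_{s,t}f-f|\le2C_0|f|_2\,(p_s-p_t).
\]
Set $\tau_t=t-\int p_t\,dm$. Integrating the last bound over $M$ and using Lemma \ref{lem:interp}.1 proves the estimate on $[a,b]$.

Now divide $[0,T]$ into finitely many such intervals. On each of them, compose $\psi_t$ on the left with a fixed diffeomorphism, so that the resulting path is continuous and starts at the identity. This conjugates $Q$ by a fixed operator and preserves the estimate. Concatenate the clocks. The identity $Q_{s,t}-\Id=(Q_{s,u}-\Id)Q_{u,t}+(Q_{u,t}-\Id)$ extends the estimate to all $s\le t$.

If $P$ is $\alpha$-H\"older, then $h_s-h_t=(P_{s,t}-\Id)h_t=O(|t-s|^\alpha)$. The same bound follows in turn for the increments of $\Psi$, $q$, $\psi$, $p$, $\tau$ and $U$.
\end{proof}

In this frame $\delta(Q-\Id)_{s,u,t}=(Q_{s,u}-\Id)(Q_{u,t}-\Id)=O(\tau^{2-})$. We may therefore define
\begin{equation}\label{eq:L}
L=\cI(Q-\Id),\qquad\text{so that}\qquad Q_{s,t}=\Id+L_{s,t}+O(\tau^{2-}).
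\end{equation}
Passing to the limit in Riemann sums, we see that $L_{s,t}1=0$ and that
\begin{equation}\label{eq:pmp}
f\ge0,\ f(x)=0\quad\Longrightarrow\quad L_{s,t}f(x)\ge0 .
\end{equation}

\begin{lemma}\label{lem:local}
$P$ is a diffusion evolution if and only if $L$ takes values in $\sD^2$. In that case $L$ is a parabolic path which generates $Q$.
\end{lemma}

\begin{proof}
If $L$ takes values in $\sD^2$, then \eqref{eq:pmp} applied to $(f-f(x))^2$ gives $\sigma(L_{s,t})\ge0$. Thus $L$ is a parabolic path, and Theorem \ref{thm:young}.5 applies.

Conversely, let $P$ be a diffusion evolution, and let $f$ vanish on a closed ball $B$ around $x$. Let $Y$ be a continuous process with transition operators $Q$, started at $(s,x)$. Let $S$ be the minimum of $t$ and the hitting time of the complement of the interior of $B$. For every smooth $g$, the process $Q_{v,t}g(Y_v)$, $v\in[s,t]$, is a continuous bounded martingale.

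Choose $g\ge0$ with $g(x)=0$ and $g=1$ outside the interior of $B$. For small $t-s$ we have $Q_{S,t}g(Y_S)\ge\frac12$ on $\{S<t\}$. Optional stopping gives $\mathbb P(S<t)\le2Q_{s,t}g(x)\le C\tau_{s,t}^{3/4}$. Since $f(Y_S)=0$,
\[
|Q_{s,t}f(x)|=\big|\E\big[\mathbf 1_{S<t}\,(Q_{S,t}f-f)(Y_S)\big]\big|\le C\tau_{s,t}^{3/2}.
\]
By \eqref{eq:L}, the additive function $L_{s,t}f(x)$ obeys the same bound, and so it vanishes. Hence $L_{s,t}$ is local.

If the $2$-jet of $f$ at $x$ is zero, then $\varepsilon|\iota-\iota(x)|^2\pm f\ge0$ near $x$ for every $\varepsilon>0$. Locality and \eqref{eq:pmp} give $L_{s,t}f(x)=0$. Thus $L_{s,t}$ is a differential operator of order at most two. Its coefficients are smooth because it preserves $C^\infty$.
\end{proof}

\subsection{The canonical frame}

The frame of Proposition \ref{prop:frame} depends on several choices. We now correct it so that the generator becomes symmetric.

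\begin{prop}\label{prop:onto}
Every diffusion evolution is of the form \eqref{eq:factor}.
\end{prop}

\begin{proof}
Let $\psi,\tau,Q,L$ be as above, and put $a_{s,t}=\sigma(L_{s,t})$. By Theorem \ref{thm:young}.3, the function $\rho_t=Q_{0,t}^*1$ is smooth and positive, and
\begin{equation}\label{eq:rho}
\rho_{s,t}=L_{s,t}^*\rho_s+O(\tau^{2-}).
\end{equation}
The operator $N_{s,t}=\rho_s^{-1}\cL_{\rho_sa_{s,t}}$ has symbol $a_{s,t}$, and it satisfies $N_{s,t}1=0$ and $N_{s,t}^*\rho_s=0$. In particular $L_{s,t}-N_{s,t}$ is a vector field. As $a_{s,t}$ and $\rho_{s,t}$ are $O(\tau^{1-})$, we have $\delta N=O(\tau^{2-})$. Therefore $K=L-\cI N$ is a parabolic path of vector fields, with
\[
K_{s,t}=L_{s,t}-N_{s,t}+O(\tau^{2-}).
\]
Let $\Theta$ be the evolution generated by $K$, and write $\Theta_{0,t}f=f\circ\vartheta_t$.

By \eqref{eq:rho}, $\rho_t=\Theta_{s,t}^*\rho_s+O(\tau^{2-})$. Telescoping over fine partitions gives $\rho_t=\Theta_{0,t}^*1$. In other words, $\vartheta_t$ maps the measure $m$ to $\rho_tm$. A change of variables in the quadratic form of $N_{s,t}$ now shows that
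\[
\Theta_{0,s}N_{s,t}\Theta_{0,s}^{-1}=\cL_{\vartheta_s^*a_{s,t}} .
\]
Since $\Theta_{s,t}^{-1}=\Id-K_{s,t}+O(\tau^{2-})$, we obtain
\[
\tilde Q_{s,t}:=\Theta_{0,s}Q_{s,t}\Theta_{0,t}^{-1}
=\Theta_{0,s}\big(Q_{s,t}\Theta_{s,t}^{-1}\big)\Theta_{0,s}^{-1}
=\Id+\cL_{\vartheta_s^*a_{s,t}}+O(\tau^{2-}).
\]
The increments of $\vartheta$ are $O(\tau^{1-})$, so the Riemann sums of $\vartheta_s^*a_{s,t}$ converge to the increments of a continuous path $A$, with $A_{s,t}=\vartheta_s^*a_{s,t}+O(\tau^{2-})$. This path is nondecreasing, and $\cL_A$ generates $\tilde Q$. By uniqueness, $\tilde Q=Q^A$. Hence \eqref{eq:factor} holds with $\phi_t=\psi_t^{-1}\circ\vartheta_t$.
\end{proof}

\begin{prop}\label{prop:inj}
The triple in \eqref{eq:factor} is determined by $P$.
\end{prop}

\begin{proof}
Let $(h,\phi,A)$ and $(h',\phi',A')$ give the same evolution, and put $\tau=\tau^A+\tau^{A'}$. We know that $h_t=P_{t,T}1=h'_t$. Thus $S_t=U_t^{-1}U'_t$ is the composition with a diffeomorphism, $S_0=\Id$, and
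\begin{equation}\label{eq:inter}
Q^A_{s,t}S_t=S_sQ^{A'}_{s,t}.
\end{equation}
Take $s=0$ and recall that $Q^A$ and $Q^{A'}$ preserve $m$. It follows that $S_t$ preserves $m$, so that $S_t^*=S_t^{-1}$.

From \eqref{eq:inter} we get $S_t-S_s=S_s(Q^{A'}_{s,t}-\Id)-(Q^A_{s,t}-\Id)S_t=O(\tau^{1-})$. Inserting this bound back into the same identity,
\[
R:=S_s^{-1}S_t-\Id=\cL_{A'_{s,t}}-S_s^*\cL_{A_{s,t}}S_s+O(\tau^{2-}).
\]
The two main terms are symmetric. Hence $\langle Rf,g\rangle-\langle f,Rg\rangle=O(\tau^{2-})$, uniformly for $f,g$ in bounded subsets of $C^\infty$. On the other hand, $\Id+R$ is orthogonal, so
\[
\langle Rf,g\rangle+\langle f,Rg\rangle=-\langle Rf,Rg\rangle=O(\tau^{2-}).
\]
Therefore $\langle(S_t-S_s)f,g\rangle=\langle Rf,S_s^{-1}g\rangle=O(\tau^{2-})$, and $S$ is constant. This gives $\phi=\phi'$ and $Q^A=Q^{A'}$. Finally $\cL_A=\cI(Q^A-\Id)=\cL_{A'}$.
\end{proof}

\subsection{Convergence}\label{sec:conv}

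\begin{proof}[Proof of Theorem \ref{thm:main}, statements 2.\ and 3.]
Suppose that the triples converge. Then $\tau^{A^n}\to\tau^A$ uniformly, and the constants provided by Lemma \ref{lem:interp}.1 do not depend on $n$. Theorem \ref{thm:young}.2 gives $Q^{A^n}\to Q^A$, and hence $P^n\to P$.

Conversely, let $P^n\to P$, where the $P^n$ are diffusion evolutions and $P$ is only assumed to be regular. Then $h^n\to h$ and $\bar P^n\to\bar P$. The maps $(s,t)\mapsto\bar P^n_{s,t}f$ are equicontinuous, so the same intervals can be used for all $n$ in the proof of Proposition \ref{prop:frame}. The formulas in that proof show that $\psi^n\to\psi$, $\tau^n\to\tau$ and $Q^n\to Q$, and that $Q^n_{s,t}-\Id=O((\tau^n)^{1-})$ with constants independent of $n$. By Lemma \ref{lem:sew}.2, $L^n\to L$. Since $\sD^2$ is closed, Lemma \ref{lem:local} shows that $P$ is a diffusion evolution.

Each remaining object in the proof of Proposition \ref{prop:onto} is obtained by sewing or by Theorem \ref{thm:young}. Lemma \ref{lem:sew}.2 and Theorem \ref{thm:young}.2 give successively $\rho^n\to\rho$, $K^n\to K$, $\vartheta^n\to\vartheta$ and $A^n\to A$, with uniform constants at each step. Thus the triples converge, which proves 2.

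Classical evolutions are diffusion evolutions by Theorem \ref{thm:young}.5, and we have just seen that their regular limits are too. It remains to approximate a given triple. Extend it constantly outside $[0,T]$ and mollify $h$, $\iota\circ\phi$ and $A$ in time. Project the second path back by $\Pi$, and add to the third a small multiple of $t$ times the inverse metric. After restoring the normalizations at $0$ and $T$, we obtain triples which are smooth in time, satisfy $\dot A>0$, and converge to the given one. For such a triple, \eqref{eq:factor} is classical, with $\mathcal A_t=U_t\cL_{\dot A_t}U_t^{-1}-\dot U_tU_t^{-1}$. Statement 3.\ now follows from 2.
\end{proof}

\section{Universality of rough Kolmogorov equations}\label{sec:rough}

Let $\alpha\in(0,1)$ with $1/\alpha\notin\mathbb N$, and let $N=\lfloor1/\alpha\rfloor$. The space $\sD^1$ of operators $\beta\cdot D+\gamma$ is a Lie algebra. Below, $z$ is a formal variable.

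\begin{defn}
A \emph{geometric $\alpha$-rough driver} is given by continuous families $\Lambda^j_{s,t}\in\sD^1$, $1\le j\le N$, with $\Lambda^j_{s,t}=O(|t-s|^{j\alpha})$, such that
\[
\mathbf\Gamma_{s,t}=\Id+\sum_{j=1}^Nz^j\Gamma^j_{s,t}:=\exp\Big(\sum_{j=1}^Nz^j\Lambda^j_{s,t}\Big)\mod z^{N+1}
\]
satisfies Chen's relation $\mathbf\Gamma_{s,u}\mathbf\Gamma_{u,t}=\mathbf\Gamma_{s,t}$ modulo $z^{N+1}$.
\end{defn}

\begin{defn}\label{def:sol}
Let $L$ be a parabolic path with clock $\tau$, and let $\mathbf\Gamma$ be a geometric $\alpha$-rough driver. A \emph{regular solution} of $-du=dL\,u+d\mathbf\Gamma\,u$ on $[0,t_1]$ is a continuous map $u:[0,t_1]\to C^\infty$ such that, for some $\gamma>1$,
\begin{equation}\label{eq:davie}
u_s-u_t=L_{s,t}u_t+\sum_{j=1}^N\Gamma^j_{s,t}u_t+u^\natural_{s,t},\qquad|u^\natural_{s,t}|_0\le C\tau_{s,t}^\gamma .
\end{equation}
\end{defn}

For example, a weakly geometric rough path $\mathbf W$ and operators $\Gamma_\mu\in\sD^1$ give the driver $\Gamma^j_{s,t}=\sum\Gamma_{\mu_1}\cdots\Gamma_{\mu_j}\mathbf W^{\mu_1\dots\mu_j}_{s,t}$. If $N=2$ and $L$ is the time integral of a bounded family of operators, then \eqref{eq:davie} is the expansion used in \cite{BFS24} for time independent $\Gamma_\mu$.

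\begin{thm}\label{thm:rough}
\begin{enumerate}
\item For every pair $(L,\mathbf\Gamma)$ as in Definition \ref{def:sol}, every terminal time and every smooth terminal value, there is a unique regular solution. The solution operators form a diffusion evolution.
\item A diffusion evolution is $\alpha$-H\"older if and only if it arises in this way from a pair in which $L$ and its clock are $\alpha$-H\"older.
\end{enumerate}
\end{thm}

\begin{proof}
We use Proposition \ref{prop:drivers} below, which relates drivers to H\"older flows in $\sG$.

Let $U$ be a continuous path in $\sG$ such that $G_{s,t}:=U_sU_t^{-1}=\Id+O(|t-s|^\alpha)$. Then $U$ and $U^{-1}$ are $\alpha$-H\"older. By Lemma \ref{lem:sew}.1, the formulas
\[
L=\cI(U_sK_{s,t}U_s^{-1}),\qquad K=\cI(U_s^{-1}L_{s,t}U_s)
\]
map parabolic paths with clock $\tau$ to parabolic paths with clock $\tau$. In either case $L_{s,t}=U_sK_{s,t}U_s^{-1}+O(\tau^{(1+\alpha)-})$. If $Q$ is generated by $K$, it follows that
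\begin{equation}\label{eq:split}
P_{s,t}:=U_sQ_{s,t}U_t^{-1}=(U_sQ_{s,t}U_s^{-1})\,G_{s,t}=G_{s,t}+L_{s,t}+O(\tau^{(1+\alpha)-}).
\end{equation}

\textit{1.} Let $G$ be the flow of $\mathbf\Gamma$ given by Proposition \ref{prop:drivers}.1. Put $U_t=G_{0,t}^{-1}$, and define $K$, $Q$ and $P$ as above. By Theorem \ref{thm:young}.5, $P$ is a diffusion evolution. By \eqref{eq:split} and \eqref{eq:flow}, for some $\gamma>1$,
\begin{equation}\label{eq:Pexp}
P_{s,t}=\Id+L_{s,t}+\sum_{j=1}^N\Gamma^j_{s,t}+O(\tau^\gamma).
\end{equation}
Hence $s\mapsto P_{s,t_1}g$ is a regular solution. If $u$ is any regular solution, then \eqref{eq:davie} and \eqref{eq:Pexp} give $|u_v-P_{v,w}u_w|_0\le C\tau_{v,w}^{\gamma'}$ for some $\gamma'>1$. The operators $P_{s,v}$ are uniformly bounded on $C^0$, so $v\mapsto P_{s,v}u_v$ is constant. Thus $u_s=P_{s,t_1}u_{t_1}$.

\textit{2.} If $L$ and $\tau$ are $\alpha$-H\"older, then so is $P$, by \eqref{eq:Pexp}. Conversely, let $P$ be an $\alpha$-H\"older diffusion evolution. Proposition \ref{prop:frame} and Lemma \ref{lem:local} give $P_{s,t}=U_sQ_{s,t}U_t^{-1}$, where $U$ is $\alpha$-H\"older and $Q$ is generated by a parabolic path $K$ with an $\alpha$-H\"older clock. Then \eqref{eq:split} holds, and it shows that $L$ is $\alpha$-H\"older. Proposition \ref{prop:drivers}.2 provides a driver for $G$, and \eqref{eq:Pexp} follows.
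\end{proof}

\subsection{Flows and drivers}

A \emph{flow} in $\sG$ is a continuous family $G_{s,t}\in\sG$ with $G_{s,u}G_{u,t}=G_{s,t}$.

\begin{prop}\label{prop:drivers}
\begin{enumerate}
\item For every geometric $\alpha$-rough driver there is a flow $G$ in $\sG$ such that
\begin{equation}\label{eq:flow}
G_{s,t}=\Id+\sum_{j=1}^N\Gamma^j_{s,t}+O(|t-s|^{(N+1)\alpha}).
\end{equation}
\item Every flow in $\sG$ with $G_{s,t}-\Id=O(|t-s|^\alpha)$ satisfies \eqref{eq:flow} for some geometric $\alpha$-rough driver.
\end{enumerate}
\end{prop}

\begin{proof}
We use two forms of Taylor's formula, with $\eta$ bounded.
\begin{itemize}
\item[(a)] If $\xi\in\sD^1$ and $\xi=O(\eta)$, then the time one map $e^\xi$ of $\dot u=\xi u$ belongs to $\sG$, and $e^\xi=\sum_{i\le n}\xi^i/i!+O(\eta^{n+1})$.
\item[(b)] If $Uf=h\cdot f\circ\psi$ ranges over a compact subset of $\sG$ and $U-\Id=O(\eta)$, then $U=\Id+\lambda(U)+O(\eta^2)$. Here $\lambda(U)=O(\eta)$ is the element of $\sD^1$ formed by adding the function $h-1$ and the tangential part of $\iota\circ\psi-\iota$.
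\end{itemize}

\textit{1.} We follow the argument of \cite{Dav08,Bai15}. Put $\gamma=(N+1)\alpha>1$ and $\cE_{s,t}=e^{\sum_j\Lambda^j_{s,t}}\in\sG$. By (a), $\cE$ has the expansion \eqref{eq:flow}. By Chen's relation, $\cE_{s,u}\cE_{u,t}-\cE_{s,t}=O(|t-s|^\gamma)$.

Fix $k\ge1$, and let $\|\cdot\|$ be the operator norm from $C^{k+1}$ to $C^k$. Applying the preceding bounds to $1$ and $\iota$, we control the corresponding weights and diffeomorphisms. The mean value theorem then gives
\[
\|\cE_{s,t}-\Id\|\le C|t-s|^\alpha,\qquad\|\cE_{s,u}\cE_{u,t}-\cE_{s,t}\|\le C|t-s|^\gamma .
\]
By the chain rule, if $U\in\sG$ and $\|U-\Id\|$ is small, then the norm of $U$ on $C^k$ is close to one. Likewise, the norm of $\cE_{s,t}$ on $C^{k+1}$ is close to one for small $t-s$.

For a partition $\pi$ of $[s,t]$, let $\cE^\pi$ be the ordered product of the $\cE_{v,w}$. We claim that there are $\kappa,\eta>0$ such that
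\begin{equation}\label{eq:claim}
\|\cE^\pi-\cE_{s,t}\|\le\kappa|t-s|^\gamma\qquad\text{whenever }t-s\le\eta .
\end{equation}
We use induction on the number of intervals. Let $[v,w]\in\pi$ contain the midpoint of $[s,t]$, and let $\pi^-,\pi^+$ be the parts of $\pi$ to its left and right. Then
\[
\cE^\pi-\cE_{s,v}\cE_{v,w}\cE_{w,t}
=\cE^{\pi^-}\cE_{v,w}(\cE^{\pi^+}-\cE_{w,t})+(\cE^{\pi^-}-\cE_{s,v})\cE_{v,w}\cE_{w,t}.
\]
Hence $\|\cE^\pi-\cE_{s,t}\|\le(2^{1-\gamma}(1+\varepsilon)\kappa+C)|t-s|^\gamma$, where $\varepsilon\to0$ as $\eta\to0$ for fixed $\kappa$. Choosing first $\kappa$ large and then $\eta$ small closes the induction.

By \eqref{eq:claim}, all products $\cE^\pi$ are uniformly bounded on each $C^k$. Telescoping as in \eqref{eq:tele} shows that they converge as the mesh of $\pi$ tends to zero. The limit $G$ is multiplicative and satisfies \eqref{eq:flow}, so it is continuous. It belongs to $\sG$ for small $t-s$, and hence always.

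\textit{2.} Let $1\le j\le N$. Suppose that $\Lambda^1,\dots,\Lambda^{j-1}$ have been constructed, that Chen's relation holds modulo $z^j$, and that
\[
G_{s,t}=\Id+\sum_{1\le i<j}\Gamma^i_{s,t}+O(|t-s|^{j\alpha}).
\]
For $j=1$ this is the assumption. Put $\cE=e^{\sum_{i<j}\Lambda^i}$. By (a), $\cE^{-1}G-\Id=O(|t-s|^{j\alpha})$. Define $\lambda_{s,t}=\lambda(\cE_{s,t}^{-1}G_{s,t})$, which is $O(|t-s|^{j\alpha})$, and
\[
\mathbf X=\exp\Big(\sum_{i<j}z^i\Lambda^i+z^j\lambda\Big)\mod z^{j+1}.
\]
By (a) and (b), the value of the polynomial $\mathbf X_{s,t}$ at $z=1$ is $G_{s,t}+O(|t-s|^{(j+1)\alpha})$. By the inductive assumption,
\[
\mathbf X_{s,t}-\mathbf X_{s,u}\mathbf X_{u,t}=z^j\epsilon_{s,u,t}\mod z^{j+1}
\]
for some operator $\epsilon_{s,u,t}$. It has three properties.

First, $\epsilon_{s,u,t}=O(|t-s|^{(j+1)\alpha})$, because $G$ is multiplicative. Second, $\epsilon_{s,u,t}\in\sD^1$. Indeed, by the Baker--Campbell--Hausdorff formula, both terms on the left are exponentials of $\sD^1$-valued polynomials, and these polynomials agree modulo $z^j$. Third, expanding $\mathbf X_{0,s}\mathbf X_{s,u}\mathbf X_{u,t}$ in the two possible ways gives $\epsilon=\delta\Xi$, with $\Xi_{s,t}=-\epsilon_{0,s,t}$.

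Since $(j+1)\alpha\ne1$, Lemma \ref{lem:sew} provides a continuous $\sD^1$-valued family $R_{s,t}=O(|t-s|^{(j+1)\alpha})$ with $\delta R=\epsilon$. With $\Lambda^j=\lambda-R$, the inductive assumption holds for $j+1$. After $N$ steps we obtain \eqref{eq:flow}.
\end{proof}

\subsection{A diffusion without a Lipschitz clock}

We finally show that the exponent $1-$ in Proposition \ref{prop:frame} and Theorem \ref{thm:rough} is optimal. In particular, Goodman's theorem \cite{Goo70} has no analogue for diffusions, even in moving coordinates.

\begin{prop}\label{prop:example}
On the circle there is a Markov diffusion evolution $P$, which is $\alpha$-H\"older for every $\alpha<\log_2\frac43$, with the following property. There are no clock $\tau$ and no continuous path $U$ in $\sG$ such that $U_s^{-1}P_{s,t}U_t-\Id=O(\tau)$. Consequently, $P$ does not solve any equation \eqref{eq:davie} with $L_{s,t}=O(\tau)$.
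\end{prop}

\begin{proof}
Let $M=\R/2\pi\mathbb Z$, $T=1$ and $p(x)=\frac12+\frac14\sin x$. Let $A_t(x)$ be the distribution function at $t$ of $\sum_{i\ge1}2^{-i}\omega_i$, where the $\omega_i$ are independent Bernoulli variables with parameter $p(x)$. Let $J$ be a dyadic interval of generation $n$ whose binary address contains $k$ ones. The increment of $A$ over $J$ is $A_J=p^k(1-p)^{n-k}$, and so $|A_J|_j\le C_j(1+n)^j(3/4)^n$. By dyadic chaining, $A_{s,t}=O(|t-s|^\alpha)$ for every $\alpha<\log_2\frac43$. By Corollary \ref{cor:QA}, the evolution $P=Q^A$ has the stated H\"older regularity.

Let $e(x)=e^{ix}$, and let $V_{s,t}(x)=1-|P_{s,t}e(x)|^2$ be the variance of $e$ under $P_{s,t}(x,\cdot)$. As $\cL_Ae=(iA'-A)e$, we have $V_{s,t}=2A_{s,t}+O((\tau^A)^{2-})$. Summing over the dyadic intervals of generation $n$ and using Stirling's formula,
\begin{equation}\label{eq:div}
\sum_J\sup_xV_J(x)\ge2\sum_{n/4\le k\le3n/4}\binom nk\Big(\frac kn\Big)^k\Big(1-\frac kn\Big)^{n-k}-C\ge c\sqrt n-C .
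\end{equation}

Suppose now that $Q_{s,t}=U_s^{-1}P_{s,t}U_t=\Id+O(\tau)$, with $U_tf=h_t\cdot f\circ\psi_t$. Then $Q_{s,t}(|e-e(y)|^2)(y)\le C\tau_{s,t}$ for all $y$. The kernel $P_{s,t}(x,\cdot)$ is bounded by a constant times the image of $Q_{s,t}(\psi_s(x),\cdot)$ under $\psi_t^{-1}$, and the maps $\psi_t^{-1}$ are uniformly Lipschitz. A variance is at most the second moment about any point, so $V_{s,t}\le C\tau_{s,t}$. This contradicts \eqref{eq:div}.

For the last assertion, suppose that $L_{s,t}=O(\tau)$. In the proof of Theorem \ref{thm:rough}.1 we then have $K_{s,t}=O(\tau)$, and hence $Q_{s,t}-\Id=O(\tau)$, which has just been excluded.
\end{proof}

\end{document}
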